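\documentclass[twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{property}{Property}
\newtheorem{example}{Example}

\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Var}[1]{{\rm Var}\left[#1\right]}
\newcommand{\Qinv}[1]{Q^{-1}\left(#1\right)}
\newcommand{\sd}{\mathsf d}

\title{A short proof of the Gaussian approximation\\ for fixed-length lossy compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Kostina and Verd\'u that the minimum rate of a blocklength-$n$ code exceeding distortion $d$ with probability at most $\epsilon$ is $R(d)+\sqrt{V(d)/n}\,\Qinv{\epsilon}+O(\frac{\log n}{n})$ for stationary memoryless sources on abstract alphabets. The test channel is sampled twice for each letter, and the letters are switched one at a time from the better sample to the worse until the distortion budget is used up. A single binomial coefficient then replaces the source-dependent tilting, the typical set and the conditional normal approximation of earlier proofs. The argument also improves the upper bound on the remainder to $\frac{\log n}{2n}+O(\frac1n)$, and it needs only a finite third moment of the $d$-tilted information.
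\end{abstract}

\begin{IEEEkeywords}
achievability, dispersion, finite blocklength regime, lossy source coding, random coding, rate-distortion.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}
The rate-distortion function $R(d)$ describes lossy compression of very long blocks. At blocklength $n$, if distortion $d$ may be exceeded with probability $\epsilon$, a correction is needed. Kostina and Verd\'u \cite[Theorem 12]{KV} found it for stationary memoryless sources on abstract alphabets:
\begin{equation}
R(n,d,\epsilon)=R(d)+\sqrt{\frac{V(d)}{n}}\,\Qinv{\epsilon}+\theta_n, \label{eq:main}
\end{equation}
where $V(d)$ is the rate-dispersion function, $Q$ is the standard Gaussian tail probability, and $\theta_n$ obeys explicit bounds of order $\frac{\log n}{n}$. Their converse takes a few lines. Achievability is much harder, because it calls for a sharp lower bound on the probability that a random codeword falls within distortion $d$ of the source block. The established route to that bound is to adjust the test channel to each source block, and then to control the adjusted channel uniformly over a typical set.

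This paper proves \eqref{eq:main} using one fixed test channel. The achievability argument has three steps.
\begin{itemize}
\item The distortion of the test channel is written as a fair coin toss between a smaller and a larger value, which differ by at most a constant $L$.
\item The letters are switched one at a time from the smaller value to the larger. The total distortion cannot jump over $[nd-L,nd]$, so it visits that interval after some number $k$ of switches. The visit contributes $2^{-n}\binom nk$ to the probability of the interval.
\item Since $k$ is within $O(\sqrt n)$ of $n/2$, that contribution is of order $1/\sqrt n$, which costs $\frac12\log n$ nats. The fluctuations of $k$ cost only $O(1)$ nats.
\end{itemize}
The result contains \cite[Theorem 12]{KV}, including the case $V(d)=0$, with a weaker moment assumption and with
\begin{equation}
\theta_n\le\frac12\frac{\log n}{n}+O\left(\frac1n\right). \label{eq:introrem}
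\end{equation}
Apart from basic facts about convexity and relative entropy, the proof uses three textbook inequalities: the Berry--Esseen bound for i.i.d.\ summands, Doob's maximal inequality and Stirling's bound on a binomial coefficient.

Section \ref{sec:prelim} fixes the notation and assumptions, and Section \ref{sec:prior} describes earlier proofs and the ideas borrowed here. Section \ref{sec:bounds} contains the finite blocklength bounds, from which Section \ref{sec:gauss} derives \eqref{eq:main}. The Appendix reproves the classical single-letter optimality conditions.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Operational definitions}
The source letters $X_1,X_2,\ldots$ are independent with common distribution $P_X$ on a measurable space $\mathcal A$. They are reproduced in a measurable space $\mathcal B$ under a measurable per-letter distortion $\sd(x,y)\ge0$. Logarithms are natural. The distortion ball around $x^n$ is
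\begin{equation}
B_d(x^n)=\Big\{y^n\in\mathcal B^n\colon \sum_{i=1}^n\sd(x_i,y_i)\le nd\Big\}.
\end{equation}

\begin{defn}
An $(n,M,d,\epsilon)$ code is a list of $M$ codewords in $\mathcal B^n$ such that, with probability at least $1-\epsilon$, one of them lies in $B_d(X^n)$. The least value of $\frac1n\log M$ over such codes is $R(n,d,\epsilon)$.
\end{defn}

Allowing randomized encoders and decoders does not change $R(n,d,\epsilon)$. A randomized decoder can draw its $M$ outputs in advance, no encoder does better than choosing the nearest of them, and some realization of the draw is at least as good as the average.

\subsection{Tilted information}
We work with Shannon's single-letter expression for the rate-distortion function,
\begin{equation}
R(d)=\inf_{P_{Y|X}\colon\E{\sd(X,Y)}\le d}I(X;Y), \label{eq:Rd}
\end{equation}
and put $d_{\min}=\inf\{d\colon R(d)<\infty\}$ and $d_{\max}=\inf_y\E{\sd(X,y)}$. The following restrictions are in force throughout. All of them are assumed in \cite[Theorem 12]{KV}.
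\begin{enumerate}[(a)]
\item $d_{\min}<d<d_{\max}$. \label{item:range}
\item $\sd$ is finite-valued, and $\E{\min_{y\in F}\sd(X,y)}<\infty$ for some finite $F\subset\mathcal B$. \label{item:finite}
\item Some $P^\star_{Y|X}$ attains the infimum in \eqref{eq:Rd}. \label{item:attained}
\end{enumerate}
Let $P_Y^\star$ be the output distribution of the test channel $P^\star_{Y|X}$. Let $-\lambda^\star$ be the slope of a supporting line of the convex function $R$ at $d$. In \cite{KV} the minimizer is unique and $\lambda^\star=-R'(d)$; neither uniqueness nor differentiability is used below.

\begin{defn}[$d$-tilted information \cite{KV}]
For $x\in\mathcal A$,
\begin{equation}
\jmath(x)=-\log\int e^{-\lambda^\star(\sd(x,y)-d)}\,P_Y^\star(dy). \label{eq:j}
\end{equation}
\end{defn}

We write
\begin{equation}
J=\sum_{i=1}^n\jmath(X_i),\qquad Z=\sd(X,Y)-d,
\end{equation}
where $(X,Y)\sim P_XP^\star_{Y|X}$. The next two properties are the optimality conditions for \eqref{eq:Rd}, due in this generality to Csisz\'ar \cite{Csiszar}. They are proved in the Appendix.

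\begin{property}
\label{prop:density}
We have $\lambda^\star>0$, $\E{Z}=0$ and $\E{\jmath(X)}=R(d)>0$. A version of the test channel is given by
\begin{equation}
\frac{dP^\star_{Y|X=x}}{dP^\star_Y}(y)=e^{\jmath(x)-\lambda^\star(\sd(x,y)-d)}. \label{eq:density}
\end{equation}
\end{property}

\begin{property}
\label{prop:dual}
Every $y\in\mathcal B$ satisfies
\begin{equation}
\E{e^{\jmath(X)-\lambda^\star(\sd(X,y)-d)}}\le1. \label{eq:dual}
\end{equation}
\end{property}

\section{Prior work}
\label{sec:prior}
This section states the theorem to be reproved and credits the related work. None of the results quoted here is used in our proofs.

\subsection{Gaussian asymptotic approximation}
Let $\Lambda(x,\lambda)$ be the right side of \eqref{eq:j} with $\lambda$ in place of $\lambda^\star$, and let primes denote derivatives in $\lambda$.

\begin{thm}[{Kostina--Verd\'u \cite[Theorem 12]{KV}}]
\label{thm:KV}
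Suppose that the minimizer in \eqref{eq:Rd} is unique and that $\sd$ has a finite ninth moment under $P_X\times P_Y^\star$. For $0<\epsilon<1$, \eqref{eq:main} holds with $V(d)=\Var{\jmath(X)}$ and
\begin{equation}
-\tfrac12\log n+O(1)\le n\theta_n\le C\log n+\log\log n+O(1),
\end{equation}
where
\begin{equation}
C=\frac12+\frac{\Var{\Lambda'(X,\lambda^\star)}}{\E{|\Lambda''(X,\lambda^\star)|}}.
\end{equation}
\end{thm}

The achievability proof in \cite{KV} combines random coding with a lower bound on the probability of $B_d(X^n)$. That bound builds on work of Yang and Zhang \cite{YZ} and of Dembo and Kontoyiannis \cite{DK}, and occupies Lemmas 1, 2, 4 and 5 of \cite{KV}. It proceeds as follows.
\begin{enumerate}[1)]
\item An auxiliary rate-distortion problem is solved for the empirical distribution of $x^n$, giving a slope $\lambda(x^n)$.
\item A typical set, defined by seven conditions, controls that slope and the first three tilted moments.
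\item The Berry--Esseen theorem is applied, conditionally on $x^n$, to non-identically distributed tilted distortions.
\item A second-order expansion of $\Lambda$ compares $\lambda(x^n)$ with $\lambda^\star$.
\end{enumerate}
Ta\c{s}\c{c}\i\ and Kostina \cite{TK} extend this method to independent letters that are not identically distributed. For i.i.d.\ sources with $V(d)>0$ they obtain the same remainder under a sixth-moment condition, by treating the typical set with Chebyshev's inequality. Our proof omits all four steps.

For finite alphabets, Ingber and Kochman \cite{IK} found the dispersion independently of \cite{KV}, by type covering; they also treated the Gaussian source. Li and Li \cite{LL} rederive second-order achievability for discrete sources from the Poisson matching lemma.

\subsection{Asymptotics of the remainder}
The result closest to \eqref{eq:introrem} is that of Tan \cite{Tan}, who proves $n\theta_n=\frac12\log n+O(1)$ for finite alphabets, including the matching converse. His achievability proof keeps the source-dependent slope. It removes the excess of $C$ over $\frac12$ with the quantitative delta method of Pinelis and Molzon, and it removes $\log\log n$ by averaging the random coding bound instead of thresholding it. We average the bound as well. We do not improve the converse of \cite{KV}.

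\subsection{Sums of independent random variables}
Extracting a coin toss from a nondegenerate random variable is a classical device in the study of concentration functions, going back to Kolmogorov and Rogozin; see Aizenman, Germinet, Klein and Warzel \cite{AGKW}. Averaging over a random maximal chain of subsets is Lubell's proof \cite{Lubell} of Sperner's theorem, the theorem that Erd\H{o}s \cite{Erdos} applied to the Littlewood--Offord problem. In those arguments, a chain with large steps meets a short interval at most once, which gives an upper bound on its probability. We use the opposite observation: a chain with small steps must meet any long enough interval that it crosses.

Lemma \ref{lemma:perturb} below is a simple randomized concentration inequality, of the kind developed by Chen and Shao \cite{CS} for nonlinear statistics. We prove it directly, by the familiar device of conditioning on half of the sample.

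\section{Finite blocklength bounds}
\label{sec:bounds}
The bounds in this section hold for every $n$ and need no further moment assumptions.

\subsection{Converse bound}
The converse and its proof are those of \cite[Theorem 7]{KV}. We include them to keep the paper self-contained.

\begin{thm}[Converse]
\label{thm:C}
For every $(n,M,d,\epsilon)$ code and every $\gamma\ge0$,
\begin{equation}
\Prob{J>\log M+\gamma}\le\epsilon+e^{-\gamma}. \label{eq:C}
\end{equation}
\end{thm}

\begin{proof}
Let $G$ be the event that $B_d(X^n)$ contains one of the codewords $c_1,\ldots,c_M$. Since $\lambda^\star>0$,
\begin{equation}
e^J1_G\le\sum_{m=1}^M\prod_{i=1}^ne^{\jmath(X_i)-\lambda^\star(\sd(X_i,c_{m,i})-d)}.
\end{equation}
Independence and \eqref{eq:dual} give
\begin{equation}
\E{e^J1_G}\le M. \label{eq:Cmean}
\end{equation}
By Markov's inequality, $G\cap\{J>\log M+\gamma\}$ has probability at most $e^{-\gamma}$. The complement of $G$ has probability at most $\epsilon$.
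\end{proof}

\subsection{Achievability bounds}
We begin by splitting $Z$ into a smaller and a larger value.

\begin{lemma}
\label{lemma:split}
There are constants $L,\mu>0$ and random variables $Z^-,Z^+$, jointly distributed with $X$, such that
\begin{gather}
0\le Z^+-Z^-\le L, \label{eq:gap}\\
\tfrac12P_{Z^-|X}+\tfrac12P_{Z^+|X}=P_{Z|X}, \label{eq:mix}\\
\E{Z^+}=\mu,\qquad\E{Z^-}=-\mu. \label{eq:means}
\end{gather}
\end{lemma}

\begin{proof}
Given $X$, let $Z'$ be an independent copy of $Z$. Suppose that $Z=Z'$ almost surely. Then for almost every $x$, the function $\sd(x,\cdot)$ is almost surely constant under $P^\star_{Y|X=x}$, and hence under $P^\star_Y$, because the density \eqref{eq:density} is positive. That density is then constant, so it equals $1$. Thus $X$ and $Y$ are independent and $d=\E{\sd(X,Y)}\ge d_{\max}$, contrary to \eqref{item:range}.

We may therefore choose $L$ with $\Prob{0<|Z-Z'|\le L}>0$. If $|Z-Z'|\le L$, set
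\begin{equation}
Z^-=\min\{Z,Z'\},\qquad Z^+=\max\{Z,Z'\},
\end{equation}
and otherwise set $Z^-=Z^+=Z$. This gives \eqref{eq:gap}.

A fair coin toss between $Z^-$ and $Z^+$ returns $Z$ or $Z'$ with equal probabilities on the event $|Z-Z'|\le L$, and returns $Z$ off that event. Given $X$, exchanging $Z$ and $Z'$ preserves both their joint law and the event. The outcome of the toss therefore has the conditional law of $Z$, which is \eqref{eq:mix}.

Finally, $\E{Z^+}+\E{Z^-}=2\E{Z}=0$ by \eqref{eq:mix}, and $\E{Z^+}>\E{Z^-}$ by the choice of $L$.
\end{proof}

\begin{example}
For equiprobable bits under Hamming distortion, take $L=1$ and pass $X$ twice through a binary symmetric channel with crossover probability $d$. Then $Z^-+d$ indicates that both outputs are wrong, $Z^++d$ indicates that at least one is wrong, and $\mu=d(1-d)$.
\end{example}

Let $(X_i,Z_i^-,Z_i^+)$, $i=1,\ldots,n$, be independent copies of the triple in Lemma \ref{lemma:split}. After the first $k$ letters have been switched to their larger values, the total distortion is $nd+S_k$, where
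\begin{equation}
S_k=\sum_{i\le k}Z_i^++\sum_{i>k}Z_i^-,\qquad k=0,\ldots,n.
\end{equation}
The next bound expresses the performance of random coding through this one path.

\begin{thm}[Achievability]
\label{thm:A}
For all $n$ and $M$ there is an $(n,M,d,\epsilon)$ code with
\begin{equation}
\epsilon\le\E{\exp\left(-Me^{-J-\lambda^\star L}\,W\right)}, \label{eq:A}
\end{equation}
where
\begin{equation}
W=\sum_{k=0}^n2^{-n}\binom nk1\{-L\le S_k\le0\}. \label{eq:W}
\end{equation}
\end{thm}

\begin{proof}
Draw $M$ codewords independently from $(P_Y^\star)^n$, and let $p(x^n)$ be the probability that a given one falls in $B_d(x^n)$. Averaging over the codebook, as in \cite[Corollary 11]{KV}, shows that some code has
\begin{equation}
\epsilon\le\E{(1-p(X^n))^M}\le\E{e^{-Mp(X^n)}}. \label{eq:rc}
\end{equation}

Pass the letters of $X^n$ independently through the test channel to get $Y^n$, and let $S=\sum_i(\sd(X_i,Y_i)-d)$. For $I\subseteq\{1,\ldots,n\}$, let $S(I)=\sum_{i\in I}Z_i^++\sum_{i\notin I}Z_i^-$. Let $\pi$ be a uniformly random permutation, independent of everything else, and let $W_\pi$ be \eqref{eq:W} with $S(\{\pi(1),\ldots,\pi(k)\})$ in place of $S_k$. Then
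\begin{align}
e^{J+\lambda^\star L}p(X^n)
&=\E{e^{\lambda^\star(S+L)}1\{S\le0\}\mid X^n} \label{eq:A1}\\
&\ge\Prob{-L\le S\le0\mid X^n}\\
&=2^{-n}\sum_I\Prob{-L\le S(I)\le0\mid X^n} \label{eq:A2}\\
&=\E{W_\pi\mid X^n}, \label{eq:A3}
\end{align}
where
\begin{itemize}
\item \eqref{eq:A1} is the change of measure \eqref{eq:density}, applied to each letter;
\item \eqref{eq:A2} is \eqref{eq:mix}, applied to each letter;
\item \eqref{eq:A3} holds because $\{\pi(1),\ldots,\pi(k)\}$ equals each set of size $k$ with probability $1/\binom nk$.
\end{itemize}
Insert \eqref{eq:A3} into \eqref{eq:rc} and apply Jensen's inequality conditionally on $X^n$. This yields \eqref{eq:A} with $W_\pi$ in place of $W$. The triples are i.i.d.\ and $J$ does not depend on their order, so $(J,W_\pi)$ has the same law as $(J,W)$.
\end{proof}

One term of \eqref{eq:W} will suffice. We bound it using
\begin{equation}
2^{-n}\binom nk\ge\frac1{\sqrt{2n}}\,e^{-(2k-n)^2/n},\qquad0\le k\le n. \label{eq:binom}
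\end{equation}
To check \eqref{eq:binom}, let $q=k/n$ and let $h$ be the binary entropy function. For $0<k<n$, Stirling's bound \cite[Lemma 17.5.1]{CT} states that $\binom nk\ge e^{nh(q)}/\sqrt{8nq(1-q)}$. Now use $8q(1-q)\le2$ and $\log2-h(q)\le(2q-1)^2$, the latter being a consequence of $\log u\le u-1$. The cases $k=0$ and $k=n$ are immediate.

By \eqref{eq:means}, $\E{S_k}=(2k-n)\mu$. Define
\begin{align}
\Gamma&=\max_{0\le k\le n}|S_k-(2k-n)\mu|,\\
\Delta&=\frac{(\Gamma+L)^2}{n\mu^2}+U,
\end{align}
where $U$ is exponential with mean $1$ and independent of the triples.

\begin{cor}[Achievability]
\label{cor:A}
For every real $t$ and every integer $M\ge\sqrt{2n}\,e^{t+\lambda^\star L}$ there is an $(n,M,d,\epsilon)$ code with
\begin{equation}
\epsilon\le\Prob{J+\Delta>t}+\Prob{\Gamma\ge n\mu}. \label{eq:Acor}
\end{equation}
\end{cor}

\begin{proof}
On the event $\Gamma\ge n\mu$, bound the integrand in \eqref{eq:A} by $1$. On the event $\Gamma<n\mu$ we have $S_0<0<S_n$. By \eqref{eq:gap} the path rises in steps of at most $L$, so $-L\le S_k\le0$ for some $k$. This $k$ satisfies $|2k-n|\mu\le\Gamma+L$, and \eqref{eq:binom} gives
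\begin{equation}
Me^{-J-\lambda^\star L}\,W\ge e^u,\qquad u=t-J-\frac{(\Gamma+L)^2}{n\mu^2}.
\end{equation}
The integrand is then at most $\exp(-e^u)\le\min\{1,e^{-u}\}$. This is the conditional probability, given the triples, that $U>u$, that is, that $J+\Delta>t$.
\end{proof}

\begin{remark}
The conditional mean of $S$ given $X^n$ is in general of order $\sqrt n$, and earlier proofs change the slope in order to cancel it. Here it only moves the crossing index $k$ by $O(\sqrt n)$, a range in which the binomial weights remain of order $1/\sqrt n$.
\end{remark}

\section{Gaussian approximation}
\label{sec:gauss}
\subsection{Rate-dispersion function}
\begin{defn}[\cite{KV}]
The rate-dispersion function is
\begin{equation}
V(d)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\;n\left(\frac{R(n,d,\epsilon)-R(d)}{\Qinv{\epsilon}}\right)^2. \label{eq:Vdef}
\end{equation}
\end{defn}

\subsection{Main result}
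\begin{thm}[Gaussian approximation]
\label{thm:main}
Assume \eqref{item:range}--\eqref{item:attained} and $\E{|\jmath(X)|^3}<\infty$. For $0<\epsilon<1$,
\begin{align}
R(n,d,\epsilon)&=R(d)+\sqrt{\frac{V(d)}n}\,\Qinv{\epsilon}+\theta_n, \label{eq:2order}\\
V(d)&=\Var{\jmath(X)}, \label{eq:V}
\end{align}
where
\begin{equation}
-\frac12\frac{\log n}n+O\left(\frac1n\right)\le\theta_n\le\frac12\frac{\log n}n+O\left(\frac1n\right). \label{eq:rem}
\end{equation}
\end{thm}

\begin{remark}
Theorem \ref{thm:main} implies Theorem \ref{thm:KV}. Indeed $C\ge\frac12$, and, as noted in \cite{KV}, Jensen's inequality in \eqref{eq:j} gives
\begin{equation}
0\le\jmath(x)+\lambda^\star d\le\lambda^\star\int\sd(x,y)\,P_Y^\star(dy).
\end{equation}
Hence a finite third moment of $\sd$ under $P_X\times P_Y^\star$ already ensures that $\E{|\jmath(X)|^3}<\infty$.
\end{remark}

\begin{remark}
The upper bound in \eqref{eq:rem} cannot be lowered in general. It is attained by equiprobable bits under Hamming distortion \cite[Theorem 18]{KV}, and indeed whenever both alphabets are finite \cite{Tan}.
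\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
Write $R=R(d)$ and $V=\Var{\jmath(X)}$. It is enough to prove \eqref{eq:2order} and \eqref{eq:rem} with $V$ in place of $V(d)$, since \eqref{eq:V} then follows from \eqref{eq:Vdef}.

We use two standard inequalities. If $V>0$, the Berry--Esseen theorem \cite[Ch.~XVI.5]{Feller} states that for all $m\ge1$ and all real $z$,
\begin{equation}
\left|\Prob{\sum_{i=1}^m\jmath(X_i)>mR+z\sqrt{mV}}-Q(z)\right|\le\frac\beta{\sqrt m}, \label{eq:BE}
\end{equation}
where $\beta=6\,\E{|\jmath(X)-R|^3}/V^{3/2}$. For independent zero-mean $\xi_1,\ldots,\xi_m$, Doob's inequality \cite[Sec.~4.4]{Durrett} states that
\begin{equation}
\E{\max_{k\le m}\Big(\sum_{i\le k}\xi_i\Big)^2}\le4\sum_{i=1}^m\E{\xi_i^2}. \label{eq:Doob}
\end{equation}
Together they show that $\Gamma$ and $\Delta$ are negligible in \eqref{eq:Acor}.

\begin{lemma}
\label{lemma:perturb}
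There is a constant $K$ such that, for all $n\ge2$,
\begin{equation}
\Prob{\Gamma\ge n\mu}\le\frac Kn,\qquad\E{\Delta}\le K, \label{eq:moments}
\end{equation}
and, if $V>0$, for all real $t$,
\begin{equation}
\Prob{J+\Delta>t}\le\Prob{J>t}+\frac K{\sqrt n}. \label{eq:perturb}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:density}, $\E{e^{\lambda^\star Z-\jmath(X)}}=1$, so the positive part of $\lambda^\star Z-\jmath(X)$ has moments of all orders. Since $Z\ge-d$ and $\jmath(X)$ is square integrable, so is $Z$. By \eqref{eq:mix}, so are $Z^-$ and $Z^+$.

Split $\{1,\ldots,n\}$ into two intervals $H_1,H_2$, each with at least $n/3$ elements. For $\ell=1,2$, put
\begin{align}
\Gamma_\ell&=\max_k\Big|\sum_{\substack{i\in H_\ell\\ i\le k}}(Z_i^+-\mu)\Big|+\max_k\Big|\sum_{\substack{i\in H_\ell\\ i>k}}(Z_i^-+\mu)\Big|,\\
\Delta_\ell&=\frac{(2\Gamma_\ell+L)^2}{n\mu^2}+U.
\end{align}
The triangle inequality gives $\Gamma\le\Gamma_1+\Gamma_2$, and therefore $\Delta\le\max\{\Delta_1,\Delta_2\}$. Apply \eqref{eq:Doob} to both maxima, reading the second sum from right to left. This gives $\E{\Gamma_\ell^2}=O(n)$, and hence $\E{\Delta_\ell}=O(1)$. Both claims in \eqref{eq:moments} follow, the first by Markov's inequality for $\Gamma^2$.

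Now let $V>0$. Because $\Delta\le\max\{\Delta_1,\Delta_2\}$,
\begin{equation}
\Prob{J+\Delta>t}\le\Prob{J>t}+\sum_{\ell=1}^2\Prob{t-\Delta_\ell<J\le t}.
\end{equation}
In the $\ell$th term, condition on $U$ and on the triples indexed by $H_\ell$. This fixes $\Delta_\ell$ and the corresponding part of $J$. The other $m\ge n/3$ summands of $J$ remain i.i.d., and their sum must fall in a given interval of length $\Delta_\ell$. Using \eqref{eq:BE} at both endpoints, together with $|Q'|\le1/\sqrt{2\pi}$, and then averaging, we get
\begin{equation}
\Prob{t-\Delta_\ell<J\le t}\le\frac{\E{\Delta_\ell}}{\sqrt{2\pi mV}}+\frac{2\beta}{\sqrt m}.
\end{equation}
The right side is $O(1/\sqrt n)$ and does not depend on $t$.
\end{proof}

In what follows, $n$ is large, and we use the fact that $\Qinv{\epsilon+O(1/\sqrt n)}=\Qinv{\epsilon}+O(1/\sqrt n)$.

\begin{proof}[Proof of the converse part of Theorem \ref{thm:main}]
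Consider any $(n,M,d,\epsilon)$ code. If $V>0$, then \eqref{eq:C} with $\gamma=\frac12\log n$ and \eqref{eq:BE} give
\begin{equation}
Q\left(\frac{\log M+\frac12\log n-nR}{\sqrt{nV}}\right)\le\epsilon+\frac{1+\beta}{\sqrt n}.
\end{equation}
Therefore
\begin{equation}
\log M\ge nR+\sqrt{nV}\,\Qinv{\epsilon}-\tfrac12\log n+O(1).
\end{equation}
If $V=0$, then $J=nR$ almost surely, and \eqref{eq:Cmean} gives the stronger bound $\log M\ge nR+\log(1-\epsilon)$.
\end{proof}

\begin{proof}[Proof of the achievability part of Theorem \ref{thm:main}]
If $V>0$, take
\begin{equation}
t=nR+\sqrt{nV}\,\Qinv{\epsilon-\frac{2K+\beta}{\sqrt n}}.
\end{equation}
By \eqref{eq:BE}, $\Prob{J>t}\le\epsilon-2K/\sqrt n$. By Lemma \ref{lemma:perturb}, the right side of \eqref{eq:Acor} is then at most $\epsilon$.

If $V=0$, take $t=nR+2K/\epsilon$. Since $J=nR$ almost surely, Markov's inequality and \eqref{eq:moments} bound the right side of \eqref{eq:Acor} by $\epsilon/2+K/n\le\epsilon$.

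In both cases, Corollary \ref{cor:A} provides an $(n,M,d,\epsilon)$ code with $M=\lceil\sqrt{2n}\,e^{t+\lambda^\star L}\rceil$. Since $t\to\infty$, rounding up adds at most $\log2$ to $\log M$, and so
\begin{equation*}
\log M\le nR+\sqrt{nV}\,\Qinv{\epsilon}+\tfrac12\log n+O(1).\qedhere
\end{equation*}
\end{proof}

\section{Conclusion}
The Gaussian approximation for fixed-length lossy compression can be proved without adapting the test channel to the source block. A path with bounded steps must visit the distortion threshold, and the binomial weight of that visit accounts for the term $\frac12\log n$. The only normal approximation needed is that of the i.i.d.\ sum of $d$-tilted informations. As a result, achievability holds on abstract alphabets under the same third-moment condition as the converse.

\appendix[Proof of Properties \ref{prop:density} and \ref{prop:dual}]
The following variational argument is standard; compare \cite{Csiszar}.

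We have $R(d)>0$, for otherwise the minimizer would make $X$ and $Y$ independent, forcing $d\ge d_{\max}$. On the other hand, $R(d')\to0$ as $d'\to\infty$. To see this, fix $y_0\in F$, and reproduce $x$ by $y_0$ if $\sd(x,y_0)\le a$ and by a nearest point of $F$ otherwise. By \eqref{item:finite}, the mean distortion is finite and the output entropy tends to $0$ as $a\to\infty$. The supporting line at $d$ must therefore slope downward, so $\lambda^\star>0$. By the definition of that line, every channel from $X$ to an output $\tilde Y$ satisfies
\begin{equation}
I(X;\tilde Y)+\lambda^\star\left(\E{\sd(X,\tilde Y)}-d\right)\ge R(d). \label{eq:support}
\end{equation}

For a distribution $\nu$ on $\mathcal B$, let $\jmath_\nu$ be \eqref{eq:j} with $\nu$ in place of $P_Y^\star$; it is finite and at least $-\lambda^\star d$. Let $T_\nu$ be the channel with density $e^{\jmath_\nu(x)-\lambda^\star(\sd(x,y)-d)}$ with respect to $\nu$, and let $\tilde Y$ be its output. Then
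\begin{align}
\E{\jmath_\nu(X)}&=D(T_\nu\|\nu|P_X)+\lambda^\star\left(\E{\sd(X,\tilde Y)}-d\right)\notag\\
&\ge R(d), \label{eq:jnu}
\end{align}
by $D(T_\nu\|\nu|P_X)\ge I(X;\tilde Y)$ and \eqref{eq:support}.

Take $\nu=P_Y^\star$. Expanding the logarithm of the likelihood ratio gives
\begin{equation}
D(P_XP^\star_{Y|X}\|P_XT_\nu)=\big(R(d)-\E{\jmath(X)}\big)+\lambda^\star\E{Z}.
\end{equation}
The left side is nonnegative. The two terms on the right are nonpositive, by \eqref{eq:jnu} and by the distortion constraint. Hence all three vanish, which proves Property \ref{prop:density}.

Finally, fix $y$ and let $r=e^{\jmath(X)-\lambda^\star(\sd(X,y)-d)}$. Take $\nu=(1-s)P_Y^\star+s\delta_y$ with $0<s\le\frac12$. Then $\jmath_\nu(X)=\jmath(X)-\log(1-s+sr)$, so \eqref{eq:jnu} and $\E{\jmath(X)}=R(d)$ give
\begin{equation}
\E{\frac1s\log(1-s+sr)}\le0.
\end{equation}
The integrand is at least $-2$ and tends to $r-1$ as $s\downarrow0$. Fatou's lemma yields $\E{r}\le1$, which is Property \ref{prop:dual}.

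\end{document}
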